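\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NNN}{\mathcal{N}}

\title{Kernel confidence intervals without the fixed design assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how wide a confidence interval for a function in a Mat\'ern reproducing kernel Hilbert space must be when the design points are chosen sequentially. Width is measured in multiples of the posterior standard deviation. For a fixed design a constant multiplier suffices. For adaptive designs the known multipliers grow polynomially in the sample size $n$, and Vakili, Scarlett and Javidi posed their improvement as an open problem. We show that, up to logarithmic factors, the smallest multiplier attainable by any estimator is $n^{\kappa/2}$. In dimension $d$ and with smoothness $\nu$, we have $\kappa=0$ if $d=1$ or $\nu\le1$, and otherwise $1/\kappa=2+2\nu/(d-1)+\nu/(\nu-1)$. Thus the fixed-design width is in general unattainable, while the existing bounds are polynomially too wide. As an application we find the best regret exponent of optimistic bandit algorithms calibrated by such intervals.
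\end{abstract}

\section{Introduction}

Confidence intervals for kernel regression underlie much of Bayesian optimization and of the theory of kernelized bandits; see, for example, \citet{srinivas}, \citet{abbasi} and \citet{chowdhury}. One observes a function $f$ with noise at points $x_1,\dots,x_n$, computes an estimate $\hat f_n$, and asserts that
\begin{equation}\label{eq:interval}
|\hat f_n(x)-f(x)|\le\rho_n\,\sigma_n(x).
\end{equation}
Here $\sigma_n$ is the posterior standard deviation of a Gaussian process model, but $f$ is a fixed element of the unit ball of the reproducing kernel Hilbert space (RKHS). If the points are fixed in advance, the multiplier $\rho_n$ need not grow with $n$. We consider the case in which each point may depend on the earlier observations.

Our approach comes from \citet{kg}, who ask what happens to a minimax rate when an adversary picks the sample size. They divide the loss by the intended rate and take the worst case of this {\em ratio}. They bound the ratio from above with a discrete mixture of test supermartingales. They bound it from below, for all estimators at once, by letting the adversary react to a posterior mean, which remains a posterior mean however the adversary behaves. For the Gaussian location family the resulting price is a factor $\log\log n$. We let the adversary also decide {\em where} to sample, and we divide by $\sigma_n^2(x)$, which the adversary now controls. The same two devices identify the price, and it turns out to be a power of $n$.

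\smallskip
\noindent{\bf Motivation.}
For adaptive designs the standard multiplier is of order $\sqrt{\gamma_n}$, where $\gamma_n$ is the maximal information gain \citep{abbasi,chowdhury}. For the Mat\'ern kernel with smoothness $\nu$ in dimension $d$, this is $n^{d/(4\nu+2d)}$ up to logarithmic factors \citep{vkp}. The factor passes into the regret bound of the GP-UCB algorithm, which then need not even be sublinear. \citet{vsj} posed as an open problem to find the slowest possible growth of $\rho_n$, and asked in particular whether the factor $\sqrt{\gamma_n}$ can be removed.

There has been progress on both sides. The growing regularization parameter of \citet{wwr} gives, in our normalization, the multiplier $n^{d/(4\nu+4d)}$ up to logarithmic factors. \citet{lattimore} showed in a continuous-time model that the standard bounds cannot be improved in general, and \citet{khamaru} proved a minimax lower bound for adaptive linear regression. These lower bounds rely on the freedom to choose the covariate vectors. For a prescribed kernel the covariates are confined to a $d$-dimensional surface in feature space. For the Mat\'ern family, which motivates the problem, we are not aware of any polynomial lower bound, or of any upper bound with a smaller exponent than the one just quoted.

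\smallskip
\noindent{\bf Results.}
We find the optimal exponent for every Mat\'ern kernel. Put
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}\Bigl(2+\dfrac{2\nu}{d-1}+\dfrac{\nu}{\nu-1}\Bigr)^{-1}&\text{if } d\ge2\text{ and }\nu>1,\\[2mm] 0&\text{otherwise.}\end{cases}
\end{equation}
Theorem~\ref{thm:upper} gives an estimator for which \eqref{eq:interval} holds at all times and all points, under every design, with $\rho_n=n^{\kappa/2}$ times a power of $\log n$. Theorem~\ref{thm:lower} shows that when $\kappa>0$ no estimator can have a multiplier of smaller order than $n^{\kappa/2}$, even at a single time and a single point. So a polylogarithmic multiplier is possible exactly when $d=1$ or $\nu\le1$.

For $d=2$ and $\nu=3/2$, say, the two known upper bounds are $n^{1/5}$ and $n^{1/7}$, and the truth is $n^{1/16}$. Our exponent $\kappa/2$ is always below $1/6$, whereas the known exponents tend to $1/2$ and $1/4$ as $d\to\infty$. The lower bound applies in particular to kernel ridge regression, for which the problem was first stated. The upper bound uses a different estimator.

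The exponent has a geometric explanation. An adaptive design can hide an error only by sampling close to the zero set of that error. An error that is large compared with its scale is nearly a polynomial, so its zero set resembles a hypersurface. This accounts for $d-1$ in \eqref{eq:kappa}. If $\nu\le1$ the polynomial is a constant and there are no zeros, and if $d=1$ there are too few. In the other cases the adversary samples at many sites along a hyperplane, and moves off the hyperplane by just enough to cancel the posterior mean at each site.

Several ingredients have precedents. Covariates driven by past noise are used by \citet{laiwei}, \citet{khamaru} and \citet{lattimore}. Our estimator minimizes a multiscale residual statistic of the kind used by \citet{davies}. \citet{janz} localize Mat\'ern regression to cubes, our adaptive partition follows \citet{birman}, and zero sets of almost polynomial functions were studied by \citet{yomdin}.

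Section~\ref{sec:def} sets out the model and the notions of risk. Section~\ref{sec:main} states the results and applies them to bandits, and Section~\ref{sec:disc} discusses what is left open. The two theorems are proved in Section~\ref{sec:proofs}, and the application in the appendix.

\section{Basic definitions}\label{sec:def}

\subsection{Background on kernels; notation}

Fix $d\ge1$ and $\nu>0$, and put $s=\nu+d/2$. Let $k$ be a Mat\'ern kernel on $\RR^d$ with smoothness $\nu$ and $k(x,x)=1$. Its RKHS $(\HH,\|\cdot\|)$ is the Sobolev space $H^s(\RR^d)$, with an equivalent norm \citep{kanagawa}. Note that $\sup|g|\le\|g\|$. Let $\FF$ be the unit ball of $\HH$ and let $\XX=[0,1]^d$.

We write $L_n=\log(en)$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $d$ and may change from line to line; numbered constants are fixed. We write $a\asymp b$ if $cb\le a\le Cb$. Cubes are parallel to the axes, dyadic cubes are half-open, and $\ell(Q)$ is the side length of $Q$.

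\subsection{Standard confidence intervals}

We observe $y_t=f(x_t)+\varepsilon_t$ for $t=1,2,\dots$, where $f\in\FF$, $x_t\in\XX$, and the $\varepsilon_t$ are i.i.d.\ $\NNN(0,1)$. With $K_n=(k(x_t,x_{t'}))_{t,t'\le n}$ and $k_n(x)=(k(x,x_t))_{t\le n}$, the kernel ridge estimator and the posterior variance are
\[
\mu_n(x)=k_n(x)^T(K_n+I)^{-1}(y_t)_{t\le n},\qquad \sigma_n^2(x)=1-k_n(x)^T(K_n+I)^{-1}k_n(x).
\]
By Woodbury's identity $\sigma_n^2(x)=\langle k_x,(I+\sum_{t\le n}k_{x_t}\otimes k_{x_t})^{-1}k_x\rangle$, where $k_x=k(x,\cdot)$. Therefore
\begin{equation}\label{eq:var}
\sigma_n^2(x)=\sup_{g\neq0}\frac{g(x)^2}{\|g\|_n^2},\qquad\text{where}\quad \|g\|_n^2=\|g\|^2+\sum_{t\le n}g(x_t)^2 .
\end{equation}
Taking $g=k_x$ shows that $\sigma_n^2(x)\ge1/(n+1)$. Another fixed regularization parameter would change $\sigma_n$ by at most a constant factor.

If the points do not depend on the noise, then for each fixed $n$ and $x$ the estimator $\mu_n$ satisfies \eqref{eq:interval} with probability at least $1-\delta$ and $\rho_n=1+\sqrt{2\log(2/\delta)}$ \citep{vbjbs}.

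\subsection{Design-robust rates}

A {\em design} $D$ chooses each $x_t$ as a measurable function of the earlier observations and, possibly, of independent randomness. An {\em estimator} $\hat f$ is a sequence of measurable maps from $(x_t,y_t)_{t\le n}$ to functions $\hat f_n$ on $\XX$. In analogy with \citet{kg}, the {\em weakly} and {\em strongly adversarial risks} of $\hat f$ at a rate $a(n)>0$ are
\[
\sup_{D,\,f\in\FF}\ \sup_{\tau,\,x}\ \EE_f\left[\frac{(\hat f_\tau(x)-f(x))^2}{a(\tau)\sigma_\tau^2(x)}\right]
\qquad\text{and}\qquad
\sup_{D,\,f\in\FF}\ \EE_f\left[\sup_{n,\,x}\frac{(\hat f_n(x)-f(x))^2}{a(n)\sigma_n^2(x)}\right],
\]
where $\tau$ ranges over finite stopping times and $x$ over $\XX$. The first is at most the second. The corresponding {\em minimax exponents} are the infima of the $\alpha\ge0$ for which some estimator has finite risk at the rate $n^\alpha$.

We call a deterministic sequence $(\rho_n)$ a {\em $\delta$-valid multiplier} for $\hat f$ if, for every design and every $f\in\FF$, with probability at least $1-\delta$ inequality \eqref{eq:interval} holds for all $n\ge1$ and all $x\in\XX$.

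\section{Main results}\label{sec:main}

We first bound the strongly adversarial risk from above, and then the weakly adversarial risk from below. Together the two bounds show that both minimax exponents equal $\kappa$.

\subsection{Adaptive designs cost less than the information gain}

\begin{thm}\label{thm:upper}
For every $d\ge1$ and $\nu>0$ there are an estimator $\hat f$ and a constant $C$ such that
\begin{equation}\label{eq:upper}
\sup_{D,\,f\in\FF}\ \EE_f\left[\sup_{n\ge1}\ \sup_{x\in\XX}\frac{(\hat f_n(x)-f(x))^2}{n^\kappa L_n^C\,\sigma_n^2(x)}\right]\le C .
\end{equation}
Moreover, for every $\delta\in(0,1)$ the sequence $\rho_n=Cn^{\kappa/2}L_n^C\sqrt{\log(e/\delta)}$ is a $\delta$-valid multiplier for $\hat f$.
\end{thm}

\begin{rem}
The estimator depends neither on $\delta$ nor on a time horizon. The proof uses only that the noise is conditionally sub-Gaussian with variance proxy one, and it allows the design to depend on $f$.
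\end{rem}

\subsection{No estimator can pay less}

\begin{thm}\label{thm:lower}
Let $d\ge2$ and $\nu>1$. There is $c>0$ such that for every sufficiently large $n$ there are a design and a point $x^\star\in\XX$ with the following properties.
\begin{enumerate}
\item[(i)] For every estimator $\hat f$,
\[
\sup_{f\in\FF}\ \PP_f\left[|\hat f_n(x^\star)-f(x^\star)|>c\,n^{\kappa/2}\sigma_n(x^\star)\right]\ge 2/5 .
\]
\item[(ii)] Let $I$ be any interval computed from the first $n$ observations such that $\PP_f[f(x^\star)\in I]\ge1-\delta$ for all $f\in\FF$. Then under $f=0$ its length exceeds $c\,n^{\kappa/2}\sigma_n(x^\star)$ with probability at least $4/5-2\delta$.
\end{enumerate}
\end{thm}

The design depends neither on $f$ nor on the estimator. By (i), the weakly adversarial risk is infinite whenever $a(n)/n^\kappa\to0$, and for $\delta<2/5$ every $\delta$-valid multiplier is at least $cn^{\kappa/2}$ for all large $n$. By (ii), data-dependent multipliers do not help.

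\subsection{Application: the regret of optimistic algorithms}

The regret of a design is $\mathrm{Reg}_n=\sum_{t\le n}(\max_\XX f-f(x_t))$. Its minimax order is at least $n^{(\nu+d)/(2\nu+d)}$ \citep{scarlett}, and elimination methods attain this order up to logarithmic factors \citep{liscarlett}. One reason for the problem of \citet{vsj} is the hope that sharper intervals would let the simpler optimistic rule do the same.

Given an estimator $\hat f$ and a multiplier $(\rho_n)$, consider the rule that picks $x_1$ arbitrarily and then
\begin{equation}\label{eq:ucb}
x_t\in\arg\max_{x\in\XX}\ \hat f_{t-1}(x)+2\rho_{t-1}\sigma_{t-1}(x),
\end{equation}
where the maximum is assumed to be attained. With $\hat f=\mu$ this is GP-UCB. The safety factor $2$ could be any constant larger than one.

\begin{cor}\label{cor:regret}
Let $\alpha^\star=\min\{1,\ (\nu+d)/(2\nu+d)+\kappa/2\}$.
\begin{enumerate}
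\item[(i)] With the estimator and multiplier of Theorem~\ref{thm:upper}, for every $f\in\FF$, with probability at least $1-\delta$ we have $\mathrm{Reg}_n\le Cn^{\alpha^\star}L_n^C\sqrt{\log(e/\delta)}$ for all $n$.
\item[(ii)] Let $\kappa>0$ and $\delta<2/5$. For every estimator, every $\delta$-valid multiplier for it and all large $n$, there is $f\in\FF$ under which $\mathrm{Reg}_n\ge cn^{\alpha^\star}L_n^{-C}$ with probability at least $1-\delta$.
\end{enumerate}
\end{cor}

Hence a rule of the form \eqref{eq:ucb} with a valid multiplier can attain the minimax exponent if and only if $d=1$ or $\nu\le1$. That polynomially growing exploration harms GP-UCB is the theme of \citet{wangzhang}. The new point in (ii) is that validity forces such growth, whichever estimator is used.

\section{Discussion}\label{sec:disc}

We have determined, up to logarithmic factors, the smallest multiplier of $\sigma_n$ that gives valid intervals for a Mat\'ern kernel under adaptive sampling. The answer is the same for a single time and point as for all times and points together. It is attained by an estimator that does not know the design rule.

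Three questions remain. First, we optimize over the centre of the interval. For the particular centre $\mu_n$ we prove only the lower bound, and its exact exponent may be larger, also when $\kappa=0$. Second, we have not tried to find the correct power of the logarithm. Third, Corollary~\ref{cor:regret} concerns multipliers that are valid under all designs. It does not exclude that GP-UCB with a smaller multiplier behaves well under the design that it generates itself.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $q=\lfloor s\rfloor$, and let $j=\lceil\nu\rceil-1$ be the largest integer below $\nu$. For a cube $Q$, let $|g|_Q$ be the Sobolev--Slobodeckij seminorm of order $s$ on $Q$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] For disjoint cubes, $\sum_Q|g|_Q^2\le C\|g\|^2$. For every cube $Q$ there is a polynomial $P$ of degree at most $q$ with $\sup_Q|g-P|\le C\ell(Q)^\nu|g|_Q$ \citep{birman,dupont}. If $\nu>1$, the same holds for $\partial_1g\in H^{s-1}$, with $s-1$ and $\nu-1$ in place of $s$ and $\nu$.

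\item[(F2)] $\HH$ embeds in the H\"older--Zygmund space of order $\nu$ \citep{triebel}. Hence on a cube of side $\ell\le3$ the Taylor polynomial of degree $j$ approximates $g$ to within $C\|g\|\ell^\nu\log(e+1/\ell)$. If $\nu>1$, then $\nabla g$ is bounded and is H\"older continuous with any fixed exponent below $\min\{1,\nu-1\}$, with constants $C\|g\|$.

\item[(F3)] Fix a smooth $\varphi:\RR^d\to[0,1]$ that equals one on $[-1/4,1/4]^d$ and is supported in $(-1/3,1/3)^d$. For $0<H\le1$,
\[
\bigl\|g\,\varphi((\cdot-x)/H)\bigr\|\le C\Bigl(\|g\|+H^{-\nu}\sup_{x+[-H,H]^d}|g|\Bigr).
\]
To see this, rescale to $[-1,1]^d$, where the $H^s$ norm is at most a constant times the seminorm plus the $L^2$ norm. Also, if the functions $\varphi_u=\varphi((\cdot-z_u)/H)$ have disjoint supports, then $\|\sum_u\theta_u\varphi_u\|^2\le CH^{-2\nu}\sum_u\theta_u^2$. This follows by interpolating between the $L^2$ and $H^{q+1}$ norms.

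\item[(F4)] If $P$ has degree at most $j$ and $Q'\subset Q$ are cubes with $\ell(Q)=K\ell(Q')$, then $\sup_{Q'}|P|\ge cK^{-j}\sup_Q|P|$. This follows from equivalence of norms after rescaling $Q'$. For a nonzero polynomial $p$ of degree at most $q$ on a unit cube, the set $\{|p|\le\epsilon\sup|p|\}$ has measure at most $C\epsilon^{1/\max\{q,1\}}$ \citep{brudnyi}.

\item[(F5)] If a cube is divided into $K^d$ congruent closed subcubes, the zero set of a nonzero polynomial of degree at most $2j$ meets at most $CK^{d-1}$ of them. This follows from the bound of \citet{wongkew} on the volume of a tube around an algebraic hypersurface.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:upper}}

We first use a test supermartingale to show that the error $\hat f_n-f$ is nearly uncorrelated with low-degree polynomials on every dyadic cube. The rest of the proof is deterministic.

\subsubsection{The estimator and a test supermartingale}

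Let $\mathcal D_i$ be the set of the $(2^i+1)^d$ dyadic cubes of side $2^{-i}$ that meet $\XX$. Let $\mathcal Q_n$ be the union of the $\mathcal D_i$ with $i\ge0$ and $2^{-i}\ge n^{-1/\nu}$. For a dyadic cube $Q$, let $v_Q(z)\in\RR^p$ be the vector of all monomials of degree at most $q$, in the coordinates that map $Q$ onto $[0,1)^d$. Set $v_Q=0$ outside $Q$. For $f'\in\FF$ define
\[
S_{n,Q}(f')=\sum_{t\le n}(y_t-f'(x_t))v_Q(x_t),\qquad V_{n,Q}=I+\sum_{t\le n}v_Q(x_t)v_Q(x_t)^T,
\]
\[
T_n(f')=\max_{Q\in\mathcal Q_n}\bigl(S_{n,Q}(f')^TV_{n,Q}^{-1}S_{n,Q}(f')\bigr)^{1/2}.
\]
Fix a dense sequence in $\FF$, and let $\hat f_n$ be its first element with $T_n(\hat f_n)\le\inf_\FF T_n+1$.

\begin{lem}\label{lem:mart}
For every design and $f\in\FF$ there is a random variable $U\ge1$ such that $\PP_f[U\ge1/\delta]\le\delta$ for all $\delta\in(0,1)$, and $T_n(f)^2\le CL_n+2\log U$ for all $n$.
\end{lem}

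\begin{proof}
Write $S=S_{n,Q}(f)$ and $V=V_{n,Q}$. For each $\xi\in\RR^p$ the process $\exp(\xi^TS-\xi^T(V-I)\xi/2)$ is a nonnegative supermartingale that starts at one. As in \citet{aps}, integrating over $\xi\sim\NNN(0,I)$ shows that the same is true of
\[
U_{n,Q}=(\det V)^{-1/2}\exp(S^TV^{-1}S/2).
\]
It is therefore true of the mixture
\[
U_n=\sum_{i\ge0}\frac1{(i+1)(i+2)\,|\mathcal D_i|}\sum_{Q\in\mathcal D_i}U_{n,Q}.
\]
Let $U=\sup_{n\ge0}U_n$. Ville's inequality gives the tail bound. Every $Q\in\mathcal Q_n$ has weight at least $(en)^{-C}$ in the mixture, and $\det V\le(n+1)^p$ because $\operatorname{tr}V\le p(n+1)$. Taking logarithms gives the claim.
\end{proof}

Put $g=\hat f_n-f$ and $\zeta=2T_n(f)+1$. Then $\|g\|\le2$, and $\sum_{t\le n}g(x_t)v_Q(x_t)=S_{n,Q}(f)-S_{n,Q}(\hat f_n)$. A polynomial $P$ of degree at most $q$ equals $\beta^Tv_Q$ on $Q$, with $|\beta|\le C\sup_Q|P|$. By the Cauchy--Schwarz inequality, for all such $P$ and all $Q\in\mathcal Q_n$,
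\begin{equation}\label{eq:test}
\Bigl|\sum_{t\le n:\,x_t\in Q}g(x_t)P(x_t)\Bigr|\le\zeta\Bigl(C\sup_Q|P|^2+\sum_{t\le n:\,x_t\in Q}P(x_t)^2\Bigr)^{1/2}.
\end{equation}

\begin{prop}\label{prop:det}
Let $x_1,\dots,x_n\in\XX$ be arbitrary. Suppose that $\|g\|\le2$ and that \eqref{eq:test} holds with some $\zeta\ge1$. Then $g(x)^2\le C\zeta^2n^\kappa L_n^C\sigma_n^2(x)$ for all $x\in\XX$.
\end{prop}

By Lemma~\ref{lem:mart} we have $\zeta^2\le CL_n(1+\log U)$ and $\EE_f\log U\le1$. So the proposition implies both parts of the theorem, and it remains to prove it.

\subsubsection{Counting the cubes near the zero set}

Fix $n$ and $g$ with $\|g\|\le2$. By (F2) there is $C_0\ge1$ such that every cube $Q$ with $n^{-1/\nu}\le\ell(Q)\le3$ has a polynomial $P_Q$ of degree at most $j$ with
\[
\sup_Q|g-P_Q|\le\omega(\ell(Q)),\qquad\text{where}\quad\omega(\ell)=C_0L_n\ell^\nu .
\]
All cubes in this subsection have sides in this range. Define the {\em height} of $Q$ as $R(Q)=\sup_Q|g|/\omega(\ell(Q))$. Call $Q$ {\em clear} if $\inf_Q|g|\ge3\omega(\ell(Q))$. Subcubes of a clear cube are clear, and on a clear cube
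\begin{equation}\label{eq:clear}
|g-P_Q|\le|P_Q|/2\quad\text{pointwise.}
\end{equation}

\begin{lem}\label{lem:step}
There are constants $c_1$ and $C_1$ with the following property. Let $K\ge1$ be an integer, let $R(Q)\ge C_1K^j$, and divide $Q$ into $K^d$ congruent subcubes. Then every subcube has height at least $c_1K^{\nu-j}R(Q)$, and at most $C_1K^{d-1}$ of them are not clear. If $j=0$, all of them are clear.
\end{lem}

\begin{proof}
Write $\omega=\omega(\ell(Q))$, $R=R(Q)$ and $P=P_Q$. If $C_1\ge2$, then $\sup_Q|P|\ge R\omega/2$. By (F4), every subcube $Q'$ satisfies $\sup_{Q'}|P|\ge cK^{-j}R\omega/2$, and this is at least $5\omega$ if $C_1$ is large. Hence $\sup_{Q'}|g|\ge cK^{-j}R\omega/4$. Since $\omega(\ell(Q'))=K^{-\nu}\omega$, the bound on the height follows.

If $Q'$ is not clear, then $\inf_{Q'}|P|<4\omega$, while $\sup_{Q'}|P|\ge5\omega$. This is impossible for constant $P$. Otherwise it implies that $Q'$ meets the zero set of the nonzero polynomial $P^2-16\omega^2$, and (F5) applies.
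\end{proof}

\begin{lem}\label{lem:count}
There is a constant $C_2$ with the following property. If $Q_0$ is a dyadic cube with $R(Q_0)\ge C_2$, then for every dyadic $\ell\in[n^{-1/\nu},\ell(Q_0)]$ at most $CL_n^C(\ell(Q_0)/\ell)^{d-1}$ dyadic subcubes of side $\ell$ are not clear. If $\nu\le1$, then $Q_0$ is itself clear.
\end{lem}

\begin{proof}
If $\nu\le1$, then $j=0$, and we apply Lemma~\ref{lem:step} with $K=1$. Let $j\ge1$. Put $R_0=C_2$. Given $R_i$, let $K_i$ be the largest power of two with $C_1K_i^j\le R_i$, and put $R_{i+1}=c_1K_i^{\nu-j}R_i$. Then $R_{i+1}\ge cR_i^{\nu/j}$, and $\nu/j>1$. For $C_2$ large enough it follows that $K_i\ge2$ and $R_{i+1}\ge R_i^{(1+\nu/j)/2}$ for all $i$. Thus the $K_i$ grow doubly exponentially.

Now subdivide $Q_0$ successively with the factors $K_0,K_1,\dots$, using a smaller power of two in the last step so as to end at side $\ell$. Since $\ell(Q_0)/\ell\le3n^{1/\nu}$, this takes at most $C\log(eL_n)$ steps. By Lemma~\ref{lem:step} and induction, all cubes of generation $i$ have height at least $R_i$, up to the last step. A step with factor $K$ therefore multiplies the number of cubes that are not clear by at most $C_1K^{d-1}$. The product of these bounds is at most $CL_n^C(\ell(Q_0)/\ell)^{d-1}$.
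\end{proof}

\subsubsection{Proof of Proposition \ref{prop:det}}

Write $M=n^\kappa$ and $L=L_n$. Since $|g|\le2$ and $\sigma_n^2\ge1/(n+1)$, we may assume that $n$ is large. We may also assume that $g(x)^2\ge ML^2/(n+1)$, as otherwise the claim holds. We will cut $g$ off near $x$ and insert the result in \eqref{eq:var}.

\smallskip
\noindent{\bf Step 1: the scale.}
For dyadic $H\le1$, let $B_H$ be the cube of side $3H$ formed by the dyadic cube of side $H$ that contains $x$ and its neighbours. Its closure contains $x+[-H,H]^d$. Put $\Lambda=C_3\sqrt M$, where $C_3$ is a large constant.

We have $R(B_1)\le2<\Lambda$. For the dyadic $H\in[n^{-1/\nu},2n^{-1/\nu})$ we have $R(B_H)\ge cn|g(x)|/L\ge\Lambda$, since $n$ is large. Let $H$ be the largest dyadic number at most one with $R(B_H)\ge\Lambda$. Then $n^{-1/\nu}\le H\le1/2$ and $R(B_{2H})<\Lambda$. By (F3), the function $\tilde g=g\,\varphi((\cdot-x)/H)$ satisfies
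\begin{equation}\label{eq:cut}
\tilde g(x)=g(x),\qquad |\tilde g|\le|g|\mathbf 1_{B_H},\qquad\|\tilde g\|^2\le CML^2 .
\end{equation}

Call the $3^d$ dyadic cubes that form $B_H$ the {\em initial cubes}. By Lemma~\ref{lem:step} with $K=3$, each has height at least $C_2$ if $C_3$ is large. Suppose that one of them is not clear. Then $\nu>1$ by Lemma~\ref{lem:count}, so $g$ is $C$-Lipschitz by (F2), and
\[
\Lambda\,\omega(H)\le\sup_{B_H}|g|\le3\omega(H)+CH .
\]
This gives $H^{\nu-1}\le CM^{-1/2}$, that is,
\begin{equation}\label{eq:H}
H^{2\nu}\le CM^{-\nu/(\nu-1)} .
\end{equation}

\smallskip
\noindent{\bf Step 2: the partition.}
Let $N_Q$ be the number of $t\le n$ with $x_t\in Q$. Starting from the initial cubes, split a cube $Q$ into its $2^d$ dyadic children whenever $Q$ is not clear and $N_Q\ell(Q)^{2\nu}>M$. A cube that is split has side larger than $n^{-1/(2\nu)}$. So the process ends after at most $CL$ generations, and every final cube that meets $\XX$ lies in $\mathcal Q_n$.

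We claim that there are at most $CML^C$ final cubes. If all initial cubes are clear, nothing is split. Otherwise \eqref{eq:H} holds. By Lemma~\ref{lem:count}, and because the $N_Q$ of disjoint cubes add up to at most $n$, the number of split cubes of side $\ell$ is at most
\[
\min\Bigl\{CL^C(H/\ell)^{d-1},\ n\ell^{2\nu}/M\Bigr\}\le CL^C\bigl(nH^{2\nu}/M\bigr)^{\vartheta},\qquad\vartheta=\frac{d-1}{2\nu+d-1}.
\]
Here we bounded the minimum by the geometric mean with weights $1-\vartheta$ and $\vartheta$, in which $\ell$ cancels. If $d=1$, then $\vartheta=0$. If $d\ge2$, then $n=M^{1/\kappa}$, and \eqref{eq:kappa} and \eqref{eq:H} give
\[
nH^{2\nu}/M\le CM^{1+2\nu/(d-1)}=CM^{1/\vartheta}.
\]
In both cases at most $CML^C$ cubes are split in each generation, and the claim follows.

\smallskip
\noindent{\bf Step 3: the error at the design points.}
Let $Q$ be a final cube that meets $\XX$, and write $[h]^2=\sum_{t\le n:\,x_t\in Q}h(x_t)^2$ for a function $h$. Let $P=P_Q$ if $Q$ is clear, and otherwise let $P$ be the polynomial from (F1). In both cases $\sup_Q|P|\le C$. By \eqref{eq:test},
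\[
[P]^2\le\zeta\,(C+[P])+[g-P]\,[P].
\]
If $Q$ is clear, then $[g-P]\le[P]/2$ by \eqref{eq:clear}, and so $[g]^2\le C\zeta^2$. If $Q$ is not clear, then $N_Q\ell(Q)^{2\nu}\le M$. Hence $[g-P]^2\le CM|g|_Q^2$ by (F1), and so $[g]^2\le C(\zeta^2+M|g|_Q^2)$. Summing over the final cubes, and using Step 2 and (F1), we obtain
\[
\sum_{t\le n:\,x_t\in B_H}g(x_t)^2\le C\zeta^2ML^C .
\]
Together with \eqref{eq:cut} this gives $\|\tilde g\|_n^2\le C\zeta^2ML^C$. By \eqref{eq:var}, $g(x)^2=\tilde g(x)^2\le\sigma_n^2(x)\|\tilde g\|_n^2$, which is the assertion. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We construct a prior whose functions all take the same nonzero value at $x^\star$, and a design under which this prior cannot be told apart from $f=0$. We then show that $\sigma_n(x^\star)$ is nevertheless smaller than that value by a factor of order $n^{\kappa/2}$.

\subsubsection{Choosing the prior}

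For an integer $m$ put
\[
M=m^{d-1},\qquad h=M^{-1/(2\nu-2)},\qquad r=h/m,
\]
and let $N$ be the smallest even integer that is at least $C_4Mr^{-2\nu}$. The constant $C_4\ge100$ is chosen below. Then
\[
MN\asymp M^2h^{-2\nu}m^{2\nu}=M^{2+\nu/(\nu-1)+2\nu/(d-1)}=M^{1/\kappa}.
\]
Let $m$ be the largest integer with $(M+1)N\le n$. Then $M\asymp n^\kappa$, and $m\to\infty$ as $n\to\infty$. We will repeatedly use that $h^{\nu-1}=M^{-1/2}$.

Let $z_0$ be the centre of $\XX$ and $e_1$ the first unit vector. Define $M$ {\em sites} on the hyperplane through $z_0$ orthogonal to $e_1$, and a target point, by
\[
z_u=z_0+r\,(0,u),\quad u\in\{1,\dots,m\}^{d-1},\qquad x^\star=z_0+h^\nu e_1 .
\]
The functions $\varphi_u=\varphi((\cdot-z_u)/r)$ have disjoint supports, and they vanish at $z_0$ and at $x^\star$. Fix a smooth compactly supported $\psi$ with $\|\psi\|\le1/2$ and $\psi(z)=A\langle z-z_0,e_1\rangle$ on $\XX$, where $A>0$ is a constant. Our prior is the law of
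\[
f_\theta=\psi+\sum_u\theta_u\varphi_u,\qquad\theta_u\ \text{i.i.d.}\ \NNN(0,1/N).
\]
Note that $f_\theta(z_0)=0$ and $f_\theta(x^\star)=Ah^\nu$ for every $\theta$. By (F3), $\EE\|\sum_u\theta_u\varphi_u\|^2\le Cr^{-2\nu}M/N\le C/C_4$. We fix $C_4$ so large that, by Markov's inequality, $f_\theta\in\FF$ with prior probability at least $0.95$.

\subsubsection{Defining the design}

Each site in turn receives a block of $N$ time steps. The remaining $n-MN\ge N$ observations are taken at $z_0$. Write $y_{u,1},\dots,y_{u,N}$ for the observations in the block of site $u$, and put
\[
w_{u,i}=\sum_{l=1}^{i}\frac{y_{u,l}}{N+l},\qquad b_{u,i}=-w_{u,i}/A,\qquad 0\le i\le N-1 .
\]
The observation $y_{u,i+1}$ is taken at $z_u+b_{u,i}e_1$, with one exception. As soon as some $|w_{u,i}|$ exceeds $r^\nu$, the design {\em aborts} and takes all further observations at $z_0$.

Since $\nu>1$, we have $r^\nu/A\le r/4$ for large $n$. So until the design aborts, its points lie in $\XX$ and in the region where $\varphi_u=1$. Therefore
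\begin{equation}\label{eq:obs}
f_\theta(z_u+b_{u,i}e_1)=\theta_u-w_{u,i}.
\end{equation}
Let $\PP_0$ be the law of the data under $f=0$, and $\bar\PP$ their marginal law under the prior.

\begin{lem}\label{lem:tv}
The total variation distance between $\PP_0$ and $\bar\PP$ tends to zero as $n\to\infty$.
\end{lem}

\begin{proof}
The design points are functions of past observations, so the posterior is the same as if they had been fixed in advance. We show by induction that, until the design aborts, the posterior of $\theta_u$ after $i\le N-1$ observations at site $u$ is $\NNN(w_{u,i},1/(N+i))$. This holds for $i=0$, because observations at other sites do not involve $\theta_u$. If it holds for $i$, then by \eqref{eq:obs} the conditional law of $y_{u,i+1}$ under $\bar\PP$ is $\NNN(0,1+1/(N+i))$. The Gaussian update then adds $y_{u,i+1}/(N+i+1)$ to the posterior mean and one to the posterior precision, as required.

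Under $\PP_0$ all observations are i.i.d.\ $\NNN(0,1)$, and observations at $z_0$ have this conditional law under $\bar\PP$ as well. For $v\ge0$,
\[
\mathrm{KL}\bigl(\NNN(0,1)\,\|\,\NNN(0,1+v)\bigr)=\frac12\Bigl(\log(1+v)-\frac v{1+v}\Bigr)\le\frac{v^2}4 .
\]
By the chain rule, $\mathrm{KL}(\PP_0\|\bar\PP)\le MN/(4N^2)\le r^{2\nu}$, which tends to zero. Pinsker's inequality completes the proof.
\end{proof}

\subsubsection{Bounding the posterior variance}

Let $W_u=\min_{a\in\RR}\sum_{i=0}^{N-1}(b_{u,i}-a)^2$. Call site $u$ {\em good} if $W_u\ge c_2$, where $c_2$ is a small constant. Let $E$ be the event that the design does not abort, that $\sum_{u,i}w_{u,i}^2\le100M$, and that at least half of the sites are good. This event is determined by the data.

\begin{lem}\label{lem:event}
If $c_2$ is small enough, then $\PP_0[E]\ge0.9$ for large $n$.
\end{lem}

\begin{proof}
Under $\PP_0$ the sequences $(w_{u,i})_i$ are independent Gaussian martingales with variances at most $1/N$. By Kolmogorov's inequality, the design aborts with probability at most $M/(Nr^{2\nu})\le0.01$. By Markov's inequality, the second condition fails with probability at most $0.01$.

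Let $\epsilon_i=-1$ for $i<N/2$ and $\epsilon_i=1$ otherwise. These signs sum to zero over $0\le i\le N-1$, so $A^2W_u\ge(\sum_i\epsilon_iw_{u,i})^2/N$ by the Cauchy--Schwarz inequality. The variable
\[
\sum_{i=0}^{N-1}\epsilon_iw_{u,i}=\sum_{l=1}^{N-1}\frac{\min\{l,N-l\}}{N+l}\,y_{u,l}
\]
is centred Gaussian with variance at least $cN$. So for small $c_2$ the sites are good independently, each with probability at least $0.9$. The third condition therefore holds with probability tending to one.
\end{proof}

\begin{lem}\label{lem:sigma}
For large $n$, on the event $E$ we have $\sigma_n(x^\star)\le Ch^\nu M^{-1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:var} it suffices to bound $|g(x^\star)|$ for $g$ with $\|g\|_n\le1$. Let $\eta=(\nu-1)/\nu$, which is smaller than both $1$ and $\nu-1$. By (F2), for all $z$ and $b$,
\begin{equation}\label{eq:taylor}
|g(z+be_1)-g(z)-b\,\partial_1g(z)|\le C|b|^{1+\eta}.
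\end{equation}

We first bound $\partial_1g$ at the sites. On $E$,
\[
\sum_{u,i}|b_{u,i}|^{2+2\eta}\le Cr^{2\nu\eta}M=Cr^{2\nu-2}M\le Ch^{2\nu-2}M=C .
\]
By the definition of $W_u$ and \eqref{eq:taylor},
\[
\sum_uW_u\,\partial_1g(z_u)^2\le\sum_{u,i}\bigl(g(z_u)+b_{u,i}\,\partial_1g(z_u)\bigr)^2\le2\sum_{t\le n}g(x_t)^2+C\le C .
\]
At least $M/2$ sites are good. Hence at least $M/4$ sites satisfy $|\partial_1g(z_u)|\le CM^{-1/2}=Ch^{\nu-1}$.

Next we transfer this bound to $z_0$. By (F1) there is a polynomial $P$ of degree at most $q$ with $|\partial_1g-P|\le Ch^{\nu-1}$ on $z_0+[0,h]^d$. Put $p(\xi)=P(z_0+h(0,\xi))$ for $\xi\in[0,1]^{d-1}$, and $S=\sup|p|$. Then $|p(u/m)|\le Ch^{\nu-1}$ for at least a quarter of the indices $u$.

Suppose that $S>0$. By (F4) there is a constant $\epsilon>0$ such that $\{|p|\le2\epsilon S\}$ has measure less than $1/4$. Since $|\nabla p|\le CS$, for large $m$ the polynomial $p$ varies by at most $\epsilon S$ on each cell $u/m-[0,1/m]^{d-1}$. So fewer than a quarter of the indices satisfy $|p(u/m)|\le\epsilon S$. It follows that $S\le Ch^{\nu-1}$, which is also true if $S=0$. Consequently $|\partial_1g(z_0)|\le Ch^{\nu-1}$.

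Finally, at least $N$ observations are taken at $z_0$, so $|g(z_0)|\le N^{-1/2}\le h^\nu M^{-1/2}$. By \eqref{eq:taylor} with $z=z_0$ and $b=h^\nu$,
\[
|g(x^\star)|\le h^\nu M^{-1/2}+Ch^\nu h^{\nu-1}+Ch^\nu h^{\nu\eta}\le Ch^\nu M^{-1/2},
\]
because $h^{\nu\eta}=h^{\nu-1}=M^{-1/2}$.
\end{proof}

\subsubsection{Completing the proof}

Let $n$ be so large that the distance in Lemma~\ref{lem:tv} is at most $0.05$. By Lemma~\ref{lem:sigma} and $M\asymp n^\kappa$, there is $c>0$ such that
\begin{equation}\label{eq:gap}
Ah^\nu/2>c\,n^{\kappa/2}\sigma_n(x^\star)\quad\text{on }E .
\end{equation}

For (i), split $E$ into $E_0=E\cap\{|\hat f_n(x^\star)|\ge Ah^\nu/2\}$ and $E_1=E\setminus E_0$. On $E_0$ the error under $f=0$ is at least $Ah^\nu/2$. On $E_1$ the same is true under every $f_\theta$. If $\PP_0[E_0]\ge0.4$, we are done by \eqref{eq:gap}. Otherwise $\PP_0[E_1]>0.5$ by Lemma~\ref{lem:event}, and so $\bar\PP[E_1]>0.45$. The prior gives mass at most $0.05$ to functions outside $\FF$. Hence some $f_\theta\in\FF$ has $\PP_{f_\theta}[E_1]\ge0.4$, and we are again done by \eqref{eq:gap}.

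For (ii), we have $\PP_0[0\in I]\ge1-\delta$. Also $\bar\PP[Ah^\nu\in I]\ge0.95-\delta$, so that $\PP_0[Ah^\nu\in I]\ge0.9-\delta$. Thus, with $\PP_0$-probability at least $0.8-2\delta$, the event $E$ occurs and $I$ contains both $0$ and $Ah^\nu$. Now apply \eqref{eq:gap}. \qed

\appendix
\section*{Remaining proofs}

\noindent{\bf Proof of Corollary \ref{cor:regret}}

We start with a local version of the usual potential bound. Let $B$ be a dyadic cube of side $w\le1$, and let $\ell\le w$ be dyadic. We claim that, for any design,
\begin{equation}\label{eq:potential}
\sum_{t\le n:\,x_t\in B}\sigma_{t-1}^2(x_t)\le CL_n\bigl(n\ell^{2\nu}+(w/\ell)^d\bigr).\tag{A.1}
\end{equation}
Divide $B$ into dyadic cubes $Q$ of side $\ell$. Let $x_t\in Q$ and $\|g\|_{t-1}\le1$. By (F1), $g$ is within $C\ell^\nu$ of a polynomial $\beta^Tv_Q$ on $Q$, and $\beta^TV_{t-1,Q}\beta\le C(1+N_Q\ell^{2\nu})$. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
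\[
\sigma_{t-1}^2(x_t)\le C\ell^{2\nu}+C(1+N_Q\ell^{2\nu})\,a_t,\qquad a_t=v_Q(x_t)^TV_{t-1,Q}^{-1}v_Q(x_t).
\]
Since $a_t\le p$, the sum of the $a_t$ over the design points in $Q$ is at most $C\sum\log(1+a_t)=C\log\det V_{n,Q}\le CL_n$. Summing over $Q$ gives \eqref{eq:potential}.

From now on we work on the event that \eqref{eq:interval} holds for all $n$ and $x$, which has probability at least $1-\delta$. On this event \eqref{eq:ucb} implies, for $t\ge2$ and all $x\in\XX$,
\begin{equation}\label{eq:opt}
f(x_t)+3\rho_{t-1}\sigma_{t-1}(x_t)\ge f(x)+\rho_{t-1}\sigma_{t-1}(x).\tag{A.2}
\end{equation}

(i) Apply \eqref{eq:potential} to the $2^d$ cubes of $\mathcal D_0$, with $\ell\asymp n^{-1/(2\nu+d)}$. This gives $\sum_{t\le n}\sigma_{t-1}^2(x_t)\le CL_nn^{d/(2\nu+d)}$. By \eqref{eq:opt} and the Cauchy--Schwarz inequality, $\mathrm{Reg}_n\le2+C\rho_nL_n^{1/2}n^{(\nu+d)/(2\nu+d)}$. Also $\mathrm{Reg}_n\le2n$.

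(ii) Divide $\XX$ into cubes of side $\ell_0=1/\lceil n^{1/(2\nu+d)}\rceil$. One of them has at most $n\ell_0^d\le\ell_0^{-2\nu}$ of the first $n$ design points in its interior. Inserting a rescaled copy of $\varphi$ on that cube in \eqref{eq:var}, and using (F3), we get
\[
\max_x\sigma_{t-1}(x)\ge s_n:=c_3n^{-\nu/(2\nu+d)}\quad\text{for all }t\le n .
\]
By Theorem~\ref{thm:lower}, $\rho_{t-1}\ge c_4n^{\kappa/2}$ for $n/2<t\le n$, once $n$ is large.

Choose dyadic numbers $\ell\asymp L_n^{-1/(2\nu)}n^{-1/(2\nu+d)}$ and $w\asymp L_n^{-1/d-1/(2\nu)}$. Take the implied constants, first for $\ell$ and then for $w$, so small that the right-hand side of \eqref{eq:potential} is at most $ns_n^2/144$. Let $B\subset\XX$ be a dyadic cube of side $w$ with centre $z$, and put
\[
f=\Delta\,\varphi((\cdot-z)/w),\qquad\Delta=\min\{cw^\nu,\ c_4n^{\kappa/2}s_n/2\}.
\]
By (F3), $f\in\FF$ if $c$ is small.

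Since $0\le f\le\Delta$, inequality \eqref{eq:opt} gives $\sigma_{t-1}(x_t)\ge s_n/6$ for $n/2<t\le n$. By \eqref{eq:potential}, at most $n/4$ of these design points lie in $B$. Each of the others incurs regret $\Delta$. Hence $\mathrm{Reg}_n\ge\Delta n/4\ge cn^{\alpha^\star}L_n^{-C}$. \qed

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori(2012)]{abbasi} Abbasi-Yadkori, Y. (2012). {\em Online Learning for Linearly Parametrized Control Problems}. PhD thesis, University of Alberta.

\bibitem[Abbasi-Yadkori et al.(2011)]{aps} Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. {\em NeurIPS}.

\bibitem[Birman and Solomyak(1967)]{birman} Birman, M. S. and Solomyak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. {\em Mat. Sb.} 73, 331--355.

\bibitem[Brudnyi and Ganzburg(1973)]{brudnyi} Brudnyi, Yu. A. and Ganzburg, M. I. (1973). On an extremal problem for polynomials in $n$ variables. {\em Math. USSR Izv.} 7, 345--356.

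\bibitem[Chowdhury and Gopalan(2017)]{chowdhury} Chowdhury, S. R. and Gopalan, A. (2017). On kernelized multi-armed bandits. {\em ICML}.

\bibitem[Davies and Kovac(2001)]{davies} Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. {\em Ann. Statist.} 29, 1--65.

\bibitem[Dupont and Scott(1980)]{dupont} Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. {\em Math. Comp.} 34, 441--463.

\bibitem[Janz et al.(2020)]{janz} Janz, D., Burt, D. and Gonz\'alez, J. (2020). Bandit optimisation of functions in the Mat\'ern kernel RKHS. {\em AISTATS}.

\bibitem[Kanagawa et al.(2018)]{kanagawa} Kanagawa, M., Hennig, P., Sejdinovic, D. and Sriperumbudur, B. K. (2018). Gaussian processes and kernel methods: a review on connections and equivalences. arXiv:1807.02582.

\bibitem[Khamaru et al.(2021)]{khamaru} Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

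\bibitem[Kirichenko and Gr\"unwald(2020)]{kg} Kirichenko, A. and Gr\"unwald, P. (2020). Minimax rates without the fixed sample size assumption. arXiv preprint.

\bibitem[Lai and Wei(1982)]{laiwei} Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. {\em Ann. Statist.} 10, 154--166.

\bibitem[Lattimore(2023)]{lattimore} Lattimore, T. (2023). A lower bound for linear and kernel regression with adaptive covariates. {\em COLT}.

\bibitem[Li and Scarlett(2022)]{liscarlett} Li, Z. and Scarlett, J. (2022). Gaussian process bandit optimization with few batches. {\em AISTATS}.

\bibitem[Scarlett et al.(2017)]{scarlett} Scarlett, J., Bogunovic, I. and Cevher, V. (2017). Lower bounds on regret for noisy Gaussian process bandit optimization. {\em COLT}.

\bibitem[Srinivas et al.(2010)]{srinivas} Srinivas, N., Krause, A., Kakade, S. and Seeger, M. (2010). Gaussian process optimization in the bandit setting: no regret and experimental design. {\em ICML}.

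\bibitem[Triebel(1983)]{triebel} Triebel, H. (1983). {\em Theory of Function Spaces}. Birkh\"auser.

\bibitem[Vakili et al.(2021a)]{vbjbs} Vakili, S., Bouziani, N., Jalali, S., Bernacchia, A. and Shiu, D. (2021a). Optimal order simple regret for Gaussian process bandits. {\em NeurIPS}.

\bibitem[Vakili et al.(2021b)]{vkp} Vakili, S., Khezeli, K. and Picheny, V. (2021b). On information gain and regret bounds in Gaussian process bandits. {\em AISTATS}.

\bibitem[Vakili et al.(2021c)]{vsj} Vakili, S., Scarlett, J. and Javidi, T. (2021c). Open problem: tight online confidence intervals for RKHS elements. {\em COLT}.

\bibitem[Wang and Zhang(preprint)]{wangzhang} Wang, W. and Zhang, X. On the suboptimality of GP-UCB under polynomial effective optimism. arXiv preprint.

\bibitem[Whitehouse et al.(2023)]{wwr} Whitehouse, J., Wu, Z. S. and Ramdas, A. (2023). On the sublinear regret of GP-UCB. {\em NeurIPS}.

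\bibitem[Wongkew(1993)]{wongkew} Wongkew, R. (1993). Volumes of tubular neighbourhoods of real algebraic varieties. {\em Pacific J. Math.} 159, 177--184.

\bibitem[Yomdin(1984)]{yomdin} Yomdin, Y. (1984). The set of zeroes of an ``almost polynomial'' function. {\em Proc. Amer. Math. Soc.} 90, 538--542.

\end{thebibliography}
\end{document}
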